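\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Relations in Chow groups with twisted coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\Gb{\overline{G}}
\DeclareMathOperator{\et}{et}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Fl}{Fl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
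\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

One would like to compute Chow groups with twisted coefficients from ordinary Chow groups. Let $G$ be a finite group, $Y\to X$ a $G$-torsor, and $M$ a $\Z G$-module. The groups $CH_i(X,M)$ were defined by Rost for torsion coefficients \cite{Rost} and by Totaro in general \cite{T}. Totaro proved that they are generated by transfers from the groups $M^H\otimes CH_i(Y/H)$, for subgroups $H$ of $G$ \cite[Theorem 8.1]{T}. That extended Merkurjev and Scavia's calculation of negligible cohomology in degree 2 \cite{MS}. He found the relations among these generators for some modules, including all modules over a cyclic group, and left the general case open \cite[Theorem 3.1, Remark 4.2]{T}.

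This paper determines the relations. For each finitely generated $M$, we construct a finite $G$-set $\Omega$, a smooth projective toric variety $W$ with an action of $G$, and an exact sequence
$$CH_{i+1}((W\times Y)/G)\to CH_i((\Omega\times Y)/G)\to CH_i(X,M)\to 0$$
(Theorem \ref{presentation}). The first map comes from the Chern class of one line bundle. Thus the twisted Chow group is the cokernel of an explicit map of ordinary Chow groups. The base field is arbitrary, $X$ may be singular, and no prime is inverted.

Some of the relations are formal consequences of the projection formula. For $X$ smooth, imposing only those gives twisted motivic cohomology. Totaro showed by an example with $G=\Z/2\times\Z/2$ that there can be others \cite[Theorem 14.1]{T}. For every $M$, we find the least integer that kills the extra relations for all $X$. For every $G$, the least integer that works for all $M$ is $|G|/e(G)$, where $e(G)$ is the exponent (Theorem \ref{exponent}). One might hope to describe the extra relations by means of the covering spaces alone, with no toric variety. That fails for every module that has extra relations: $CH^1(X,M)$ is then not determined by the groups $CH^1(Y/H)$ and the maps between them (Theorem \ref{noformula}).

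The presentation is useful for classifying spaces. If $G$ has a faithful complex representation of dimension $n$, Totaro showed that $CH^*(BG,M)$ is generated over the Chern classes in degrees at most $n(n-1)/2$. He asked whether the degrees of the relations can also be bounded independently of $M$, having shown that the regularity cannot \cite[Theorem 12.1, Question 12.3, Remark 13.3]{T}. The answer is yes, and the optimal bound is $n(n-1)/2+1$ (Theorem \ref{bound}). As a consequence, we compute $CH^*(BG,M)$ for all abelian groups $G$ and all $M$ (Corollary \ref{abelian}).

The earlier calculations of $CH^*(BG_{\C},M)$ were for cyclic groups, quaternion groups, and $\F_2$-representations of $\Z/2\times \Z/2$ \cite[Theorems 9.1, 11.1, 13.1]{T}. In each case the cycle map to $H^*(G,M)$ turned out to be injective. We find exactly when this happens: the cycle map is injective for all $M$ if and only if every Sylow subgroup of $G$ embeds in $GL(2,\C)$ (Theorem \ref{injective}). These are also the groups whose cohomology in degree 3 is negligible for all finite modules. For negligible classes in degree 3 and higher with trivial action on the coefficients, see Peyre \cite{Peyre} and Gherman--Moss \cite{GMoss}.

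The main tool is the theory of flasque tori and universal torsors, due to Voskresenskii, Endo--Miyata, and Colliot-Th\'el\`ene--Sansuc \cite{EM, CTSequiv, CTSflasque}. Coflasque resolutions were first applied to twisted Chow groups in \cite{T}.

\section{Formal transfers}

Schemes are separated and of finite type over a field $k$. Given a $G$-torsor $Y\to X$, a $\Z G$-module $M$ defines an \'etale sheaf on every scheme over $X$. Put $M(1)=M\otimes^L G_m[-1]$. Then $CH_i(X,M)$ is the cokernel of the residue map
$$\partial\colon \bigoplus_{x\in X_{(i+1)}}H^1(k(x),M(1))\to Z_i(X,M):=\bigoplus_{x\in X_{(i)}}H^0(k(x),M).$$
The map $\partial$ is natural in $M$, commutes with proper pushforward and flat pullback, and is the divisor map for $M=\Z$. We use freely the localization sequence, homotopy invariance, and the equivariant groups $CH^*_G(-,M)$; see \cite{Rost} and \cite[sections 1 and 5]{T}. Upper indices denote codimension.

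For a projective $G$-scheme $W$, write $X_W=(W\times Y)/G$, a projective scheme over $X$. For a finite $G$-set $\Omega$, we have $CH_i(X,\Z[\Omega])=CH_iX_{\Omega}$ \cite[Lemma 2.1]{T}. For $K\subset H$, the projection $\Z[G/K]\to \Z[G/H]$ induces the pushforward $\tr_K^H$, and the norm map in the other direction induces the pullback $\res^H_K$.

A {\it lattice} is a $\Z G$-module that is free of finite rank over $\Z$. It is {\it invertible} if it is a summand of a permutation lattice $\Z[\Omega]$. A lattice $Q$ is {\it coflasque} if $H^1(H,Q)=0$ for all $H\subset G$. Each finitely generated module $M$ has a coflasque resolution
\begin{equation}
\label{res}
0\to Q\xrightarrow{\iota} P\xrightarrow{\epsilon} M\to 0,
\end{equation}
with $P=\Z[\Omega]$ and $Q$ coflasque \cite[Lemma 0.6]{CTSflasque}. This sequence stays exact on taking $H$-invariants for any $H$, and hence on applying $Z_i(X,-)$. We also fix a permutation lattice $P_1$ with a map $\psi\colon P_1\to Q$ that is onto on $H$-invariants for all $H$. Then $CH_i(X,P_1)\to CH_i(X,Q)$ is onto.

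\begin{definition}
The group of {\it formal transfers} $\Tr_i(X,M)$ is the quotient of $\bigoplus_{H\subset G}M^H\otimes CH_i(Y/H)$ by the relations
$$gm\otimes gz=m\otimes z,\qquad \res^H_K(m)\otimes z=m\otimes\tr_K^H(z),\qquad \tr_K^H(m)\otimes z=m\otimes \res^H_K(z).$$
\end{definition}

View $m\in M^H$ as a map $\Z[G/H]\to M$. Sending $m\otimes z$ to $m_*z=\tr_H^G(mz)$ defines a homomorphism $\Tr_i(X,M)\to CH_i(X,M)$. Totaro's transfer theorem says that it is surjective \cite[Theorem 8.1]{T}. Write $\kappa_i(X,M)$ for its kernel.

\begin{lemma}
\label{formal}
$\Tr_i(X,M)$ is the cokernel of $CH_i(X,Q)\to CH_i(X,P)$, or equivalently of $CH_i(X,P_1)\to CH_i(X,P)$.
\end{lemma}

\begin{proof}
Every $G$-linear map $\alpha\colon \Z[G/K]\to\Z[G/H]$ is an integer combination of composites of norm maps, conjugations and projections. So the relations say that $(m\circ\alpha)\otimes z=m\otimes\alpha_*z$ for all such $\alpha$. For $M=\Z[G/H]$, it follows that $m\otimes z=\mathrm{id}\otimes m_*z$. Therefore $\Tr_i(X,L)=CH_i(X,L)$ for permutation lattices $L$. The sequence $P_1^H\to P^H\to M^H\to 0$ is exact for all $H$, and so $\Tr_i(X,P_1)\to\Tr_i(X,P)\to \Tr_i(X,M)\to 0$ is exact.
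\end{proof}

For $X$ smooth over a perfect field, with the exponential characteristic inverted, the same cokernel computes the twisted motivic cohomology group $H^{2i}_{\M}(X,M(i))$ \cite[Remark 4.2]{T}. In that situation,
$$\kappa^i(X,M)=\ker\big(H^{2i}_{\M}(X,M(i))\to CH^i(X,M)\big).$$
Our proofs do not depend on this interpretation.

\section{A presentation of twisted Chow groups}

We now construct the toric variety that supplies the relations. For a lattice $L$, let $T_L=L\otimes G_m$. Over a scheme over $X$, the same symbol denotes the form of this torus twisted by $Y$.

By a {\it toric $G$-variety} we mean a smooth projective split toric variety $W$ over $k$ defined by a $G$-invariant fan in a lattice $N$. Every lattice has such a fan \cite{CHS}. Let $\Sigma$ be the set of primitive generators of the rays, and define $N_1W$ by the exact sequence
$$0\to N_1W\to \Z[\Sigma]\to N\to 0.$$
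Thus $N_1W$ is the dual of $\Pic W$. It is coflasque, as Voskresenskii observed. Indeed, an element of $N^H$ is uniquely a positive integer combination of the generators of one cone. By uniqueness, that expression is fixed by $H$, and so $\Z[\Sigma]^H\to N^H$ is onto.

Let $\widetilde{W}\to W$ be the universal torsor, in Cox's description \cite{Cox}. It is a $G$-equivariant torsor under $T_{N_1W}$. Here $\widetilde{W}$ is an open subset of the affine space $A^{\Sigma}$ which contains every point with at most one coordinate zero. Over the open torus in $W$, the torsor is $T_{\Z[\Sigma]}\to T_N$.

\begin{lemma}
\label{toric}
For every coflasque lattice $Q$, there is a toric $G$-variety $W$ with a split surjection of $\Z G$-modules $\varphi\colon N_1W\to Q$.
\end{lemma}

\begin{proof}
Embed $Q$ in a free module $\Z[\Omega']$ with quotient a lattice $N$, and let $W'$ be a toric $G$-variety for $N$. Extensions of a permutation lattice by a coflasque lattice split. So the fiber product $\Z[\Omega']\times_N\Z[\Sigma]$ is isomorphic both to $Q\oplus\Z[\Sigma]$ and to $N_1W'\oplus\Z[\Omega']$. Take $W=W'\times(\P^1)^{\Omega'}$.
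\end{proof}

Given the resolution \eqref{res} and any such pair $(W,\varphi)$, let $\cS=\varphi_*\widetilde{W}$, an equivariant $T_Q$-torsor on $W$. Then $\iota_*\cS$ is a torsor under $(G_m)^{\Omega}$, in other words an equivariant line bundle $\cL$ on $W\times\Omega$. They descend to $X_W$ and $X_{W\times\Omega}$, where we keep the same names. Let $\gamma$ be the composite of pullback, first Chern class, and pushforward:
$$\gamma\colon CH_{i+1}X_W\to CH_{i+1}X_{W\times\Omega}\xrightarrow{c_1\cL} CH_iX_{W\times\Omega}\to CH_iX_{\Omega}.$$

\begin{theorem}
\label{presentation}
Let $G$ be a finite group and $M$ a finitely generated $\Z G$-module, with $\Omega$, $W$ and $\cL$ as above. For every $G$-torsor $Y\to X$ of schemes of finite type over a field and every integer $i$, the sequence
$$CH_{i+1}X_W\xrightarrow{\gamma} CH_iX_{\Omega}\xrightarrow{\epsilon} CH_i(X,M)\to 0$$
is exact.
\end{theorem}

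Twisted Chow groups commute with direct limits of modules, and so finite generation is no real restriction.

\begin{example}
If $M$ is a lattice, we can take $N=M$, $\Omega=\Sigma$ and $Q=N_1W$. Up to sign, $\gamma$ then intersects a cycle with the boundary divisors of the toric bundle and pushes the result down to $X_{\Sigma}$. For $M=\Z$, we have $W=\P^1$, and the theorem reduces to the description of rational equivalence by cycles on $X\times\P^1$.
\end{example}

\begin{proof}
(Theorem \ref{presentation})
The map $\epsilon$ is already onto on cycles. The complex $M(1)$ is represented by $T_Q\to T_P$, placed in degrees 0 and 1. So, for a field $F$ over $X$, $H^1(F,M(1))$ is the group of isomorphism classes of pairs $(\cE,s)$, where $\cE$ is a $T_Q$-torsor over $F$ and $s$ is a section of $\iota_*\cE$.

Let $\pi\colon X_W\to X$ be the projection, and let $V\subset X_W$ be a subvariety of dimension $i+1$. A section $s$ of $\iota_*\cS$ at the generic point of $V$ is the same as a generic trivialization of $\cL$ on $V_{\Omega}=V\times_XX_{\Omega}$. Its divisor lies in $Z_iV_{\Omega}=Z_i(V,P)$, and $\gamma[V]$ is the class of $\pi_*\dv(s)$. We claim that
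\begin{equation}
\label{div}
\partial(\cS,s)=\epsilon(\dv s)\quad\text{in }Z_i(V,M),
\end{equation}
up to a universal sign which we suppress. Pullback to $V\times_XY$ is injective on cycles, and so we can check this there. Then $T_Q$ is split, and $\cS$ is Zariski locally trivial. After trivializing $\cS$ on an open set, $s$ becomes a tuple of rational functions indexed by $\Omega$, and $(\cS,s)$ is the image of that tuple under $P(1)\to M(1)$. So \eqref{div} follows from the naturality of $\partial$. Pushing forward to $X$ shows that $\epsilon\gamma=0$.

Next, we show that every relation defining $CH_i(X,M)$ arises in this way. Let $x\in X_{(i+1)}$, $F=k(x)$, and $t=(\cE,s)\in H^1(F,M(1))$. By Hilbert's Theorem 90, $H^1(F,T_{\Z[\Sigma]})=0$. So the connecting map $T_N(F)\to H^1(F,T_{N_1W})$ is onto. The map $H^1(F,T_{N_1W})\to H^1(F,T_Q)$ is also onto, because $\varphi$ splits. Hence the fiber of $\pi$ over $x$ has an $F$-point $w$ with $\cS_w\cong\cE$. Let $V$ be the closure of $w$ in $X_W$. Since $k(V)=F$, equation \eqref{div} gives
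$$\partial t=\pi_*\partial(\cS,s)=\epsilon(\pi_*\dv s).$$
Now let $u\in Z_i(X,P)$ be a cycle that maps to zero in $CH_i(X,M)$. By subtracting cycles of the form $\pi_*\dv(s)$, whose classes are in the image of $\gamma$, we can arrange that $\epsilon u=0$ as a cycle. Then $u$ comes from $Z_i(X,Q)$.

It remains to show that $\iota(q)$ is in the image of $\gamma$, for $x\in X_{(i)}$ and $q\in H^0(k(x),Q)$. Let $F=k(x)$. Lift $q$ to an element $\widetilde{q}=\sum_{\rho\in\Sigma}n_{\rho}\rho$ of $H^0(F,N_1W)$. Since the fan is complete, $N_1W$ has a $G$-invariant element with all coefficients positive. Writing $\widetilde{q}$ as a difference, we can therefore assume that all $n_{\rho}\geq 0$. Suppose first that $F$ is infinite. The \'etale $F$-algebra associated to the Galois set $\Sigma$ has a primitive element. That is, there are distinct elements $a_{\rho}$ of the separable closure of $F$ which the Galois group permutes as it permutes $\Sigma$. The formula
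$$(t_0,t_1)\mapsto \big((t_1-a_{\rho}t_0)^{n_{\rho}}\big)_{\rho\in\Sigma}$$
defines a morphism $A^2-0\to\widetilde{W}$, equivariant for the cocharacter $\widetilde{q}\colon G_m\to T_{N_1W}$. It descends to a morphism from $\P^1_F$ to the fiber of $\pi$ over $x$, under which $\cS$ pulls back to $q_*O(-1)$. Let $z\in Z_{i+1}X_W$ be the closure of the pushforward of $[\P^1_F]$. Then $\gamma(z)$ is represented by an $i$-cycle lying over the closure of $x$. Its coefficients at the points of $X_{\Omega}$ over $x$ are the degrees of $\cL$ on the corresponding curves. Thus $\gamma(z)=\pm\iota(q)$.

If $F$ is finite, the construction works over the extension of degree $r$ for all large $r$, and it shows that $r\iota(q)$ is in the image of $\gamma$. Two consecutive values of $r$ finish the proof.
\end{proof}

\section{The relations that are not formal}

In this section we measure the kernel $\kappa_i(X,M)$. For a finitely generated module $M$ with resolution \eqref{res}, consider the integers $d$ such that multiplication by $d$ on $Q$ factors through a permutation lattice. They form an ideal containing $|G|$. Let $d(M)$ be its positive generator. This invariant of a lattice is familiar from work of Merkurjev and Wong on periods of generic torsors; see \cite{Wong}. Clearly $d(M)=1$ if and only if $Q$ is invertible.

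\begin{theorem}
\label{exponent}
Let $G$ be a finite group, $M$ a finitely generated $\Z G$-module, and $Y\to X$ a $G$-torsor over a field.

(1) The group $\kappa_i(X,M)$ is killed by $d(M)$ for all $i$.

(2) If $Y$ is smooth and connected, and $W$ is as in Lemma \ref{toric}, then $\kappa^1(X_W,M)$ has an element of order exactly $d(M)$.

(3) The number $d(M)$ divides $|G|/e(G)$, with equality when $M$ is the augmentation ideal of $\Z G$.
\end{theorem}

\begin{corollary}
Fix a field $k$. The surjection $\Tr^*(X,M)\to CH^*(X,M)$ is an isomorphism for all $G$-torsors over smooth $k$-varieties $X$ if and only if $Q$ is invertible. This holds for all $M$ if and only if all Sylow subgroups of $G$ are cyclic.
\end{corollary}

The ``if'' statements in the corollary also follow from \cite[Theorem 3.1]{T}, and the proof of (1) is a variant of the argument there.

\begin{proof}
(Theorem \ref{exponent})
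Write $d=d(M)$. For a field $F$ over $X$, the group $H^2(F,Q(1))=H^1(F,T_Q)$ is killed by $d$, by Hilbert's Theorem 90. Suppose that $u\in Z_i(X,P)$ satisfies $\epsilon u=\partial t$. Then $dt$ lifts to an element $t'$ of $\bigoplus_x H^1(k(x),P(1))$, and $du-\partial t'$ lies in $Z_i(X,Q)$. By Lemma \ref{formal}, this proves (1).

For (2), let $c=c_1\cL\in CH^1(X_W,P)$. By \eqref{div} with $V=X_W$, this class maps to zero in $CH^1(X_W,M)$, and so it defines an element of $\kappa^1(X_W,M)$. Suppose that this element is killed by $a$. By Lemma \ref{formal}, $ac=\iota\psi(c')$ for some $c'\in CH^1(X_W,P_1)$. For each lattice $L$, pulling back to the generic fiber of $W\times Y\to Y$ gives a homomorphism, natural in $L$,
$$CH^1(X_W,L)\to (L\otimes\Pic W)^G=\Hom_G(N_1W,L).$$
It takes $c$ to $\pm\iota\varphi$. Since $\iota$ is injective, $a\varphi$ factors through $P_1$. Composing with a section of $\varphi$, we find that multiplication by $a$ on $Q$ factors through $P_1$. So $d$ divides $a$.

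For (3), let $C$ be a cyclic subgroup of $G$. By Endo and Miyata, every coflasque $\Z C$-lattice is invertible \cite{EM}, \cite[Proposition 2]{CTSequiv}. Multiplication by $[G:C]$ on $Q$ factors through $\Ind_C^GQ$, which is invertible. So $d$ divides the greatest common divisor of these indices, namely $|G|/e(G)$.

For the augmentation ideal, take $P$ to be free. The kernel $Q$ is a second syzygy of $\Z$. It is coflasque because $H^1(H,Q)\cong\widehat{H}^{-1}(H,\Z)=0$, and we have $H^2(G,Q)\cong\Z/|G|$. On the other hand, $H^2(G,\Z[G/H])=\Hom(H,\Q/\Z)$ is killed by $e(G)$ for every $H$. So $|G|$ divides $d\cdot e(G)$.
\end{proof}

We next show that, when the formal relations are not enough, no other recipe involving only the groups $CH^1(Y/H)$ can work.

\begin{theorem}
\label{noformula}
Suppose that $d(M)>1$. Over any field, there are $G$-torsors $Y\to X$ and $Y'\to X'$ of smooth varieties, and isomorphisms $CH^1(Y/H)\cong CH^1(Y'/H)$ for all $H\subset G$ that commute with conjugation, pullback and pushforward, such that the groups $CH^1(X,M)$ and $CH^1(X',M)$ are not isomorphic.
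\end{theorem}

\begin{proof}
Let $U$ be an open subset of a representation on which $G$ acts freely, with complement of codimension at least 2. Put $Y=W\times U$ and $\Lambda=\Pic W$. The identity of the open torus is a $G$-fixed point of $W$. An $H$-invariant line bundle on $W$ has a unique linearization that is trivial at this point. So, naturally in permutation lattices $L$,
\begin{equation}
\label{first}
CH^1(X,L)=CH^1(BG,L)\oplus (L\otimes\Lambda)^G.
\end{equation}

Choose a sequence $\Z[\Omega_1]\xrightarrow{\alpha}\Z[\Omega_0]\to\Lambda\to 0$ that is exact on $H$-invariants for all $H$. For any module $L$, define
$$\Phi(L)=\coker\big((L\otimes\Z[\Omega_1])^G\to (L\otimes\Z[\Omega_0])^G\big).$$
For permutation lattices, $\Phi(L)=(L\otimes\Lambda)^G$. Let $W_0=(\P^1)^{\Omega_0}$, and identify $\Z[\Omega_0]$ with the group of divisors supported outside $A^{\Omega_0}$. Let $E$ be the total space of the equivariant vector bundle $\bigoplus_{\omega\in\Omega_1}O(\alpha\omega)$ on $W_0$. By homotopy invariance and the localization sequence for $A^{\Omega_0}\subset W_0$,
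$$CH^1_G(E,L)=CH^1_G(W_0,L)=CH^1(BG,L)\oplus(L\otimes\Z[\Omega_0])^G.$$
(The second summand injects, as one sees in $CH^1(W_0,L)=L\otimes\Z[\Omega_0]$.) The fiber coordinates $x_{\omega}$ are rational functions on $E$ permuted by $G$. The divisor of $x_{\omega}$ is $D_{\omega}-\alpha\omega$, where $D_{\omega}$ is a coordinate hyperplane. Let $Y'=(E-\bigcup D_{\omega})\times U$. The localization sequence now gives, naturally in all modules $L$,
\begin{equation}
\label{second}
CH^1(X',L)=CH^1(BG,L)\oplus\Phi(L).
\end{equation}
Comparing \eqref{first} and \eqref{second} for $L=\Z[G/H]$ gives the required isomorphisms.

The sequence $\Phi(P_1)\to\Phi(P)\to\Phi(M)\to 0$ is exact. By Lemma \ref{formal} and \eqref{first}, it follows that $\Tr^1(X,M)=\Tr^1(BG,M)\oplus\Phi(M)$. The fixed point of $W$ splits $CH^1(X,M)$ compatibly, as the sum of $CH^1(BG,M)$ and a quotient of $\Phi(M)$. The torsor $\cS$ is equivariantly trivial at the fixed point. So the nonzero element $c$ of $\kappa^1(X,M)$ from the previous proof lies in $\Phi(M)$. Thus $CH^1(X,M)$ is a proper quotient of the finitely generated abelian group $CH^1(X',M)$, and hence is not isomorphic to it.
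\end{proof}

\section{Bounds on the degrees of relations}

We now answer \cite[Question 12.3]{T}, which is the case $s=1$, $Y=\Spec\C$ of the next theorem. Although $W$ can have arbitrarily large dimension, that dimension cancels out of the estimate.

\begin{theorem}
\label{bound}
Let $G$ be a finite group of order invertible in a field $k$. Let $V_1,\ldots,V_s$ be representations of $G$ over $k$, of dimensions $n_1,\ldots,n_s$, whose sum is faithful. Let $R$ be the graded polynomial ring over $\Z$ on their Chern classes, and put $\sigma=\sum n_a(n_a-1)/2$. Let $Y$ be a smooth quasi-projective $G$-scheme of pure dimension $d$. Then, for every $\Z G$-module $M$, the $R$-module $CH^*_G(Y,M)$ has a presentation with generators in degrees at most $d+\sigma$ and relations in degrees at most $d+\sigma+1$.
\end{theorem}

\begin{remark}
For one representation of dimension $n$ and $Y$ a point, the bound $n(n-1)/2+1$ is optimal for every $n$. Let $G=(\Z/p)^{n-1}$ act diagonally on the first $n-1$ coordinates of $\C^n$, and let $M=\F_p$. Then $CH^*(BG,M)=\F_p[t_1,\ldots,t_{n-1}]$ is free over $\F_p[c_1,\ldots,c_{n-1}]$, with a generator of degree $(n-1)(n-2)/2$. The class $c_n$ acts as zero, and so a relation of degree $(n-1)(n-2)/2+n=n(n-1)/2+1$ is needed.
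\end{remark}

For constant coefficients, we extend the flag variety argument that bounds the generators in \cite[chapter 5]{Tbook}. Compare Brion's presentation of Chow groups for torus actions \cite{Brion}.

\begin{proof}
(Theorem \ref{bound})
The statement is equivalent to the vanishing of $\Tor_j^R(CH^*_G(Y,M),\Z)$ in degrees greater than $d+\sigma+j$, for $j=0,1$. By taking direct limits, we can assume that $M$ is finitely generated.

First let $M=\Z$. Let $\Fl$ be the product of the varieties of complete flags in the $V_a$. It has dimension $\sigma$, and it carries $n=\sum n_a$ tautological line bundles, with equivariant Chern classes $t_1,\ldots,t_n$. The ring $S=\Z[t_1,\ldots,t_n]$ is free over $R$, and $CH^*_G(Y\times\Fl)=S\otimes_RCH^*_GY$ by the projective bundle theorem. So the Tor groups in question are the Koszul homology groups $H_j$ of $t_1,\ldots,t_n$ on $CH^*_G(Y\times\Fl)$.

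Let $E\to Y\times\Fl$ be the total space of the sum of the $n$ line bundles. Let $E_1,\ldots,E_n$ be its coordinate hyperplanes, and $D$ their union. The sequence
$$\bigoplus_{a<b}CH_*^G(E_a\cap E_b)\to\bigoplus_aCH_*^GE_a\to CH_*^GD\to 0$$
is exact, because the corresponding sequences of cycles and of rational functions are exact point by point. By homotopy invariance, the first two terms together with $CH_*^GE$ form the end of the Koszul complex. Thus $H_1$ and $H_0$ are the kernel and cokernel of $CH_*^GD\to CH_*^GE$.

An element of $G$ that fixes a geometric point of $E-D$ is unipotent on each $V_a$, and hence trivial. So $G$ acts freely on $E-D$, and the quotient $B'$ has dimension $d+\sigma+n$. Write $A_q(B')$ for Rost's Chow groups in dimension $q$ with coefficients in Milnor $K$-theory. By the localization sequence, the degree-$m$ part of $H_j$ is a quotient of a graded piece of $A_{d+\sigma+n-m+j}(B')$, for $j=0,1$. So it suffices to show that $A_q(B')=0$ for $q<n$.

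The morphism $B'\to B:=(Y\times\Fl)/G$ is affine, and each of its geometric fibers is a single $n$-dimensional orbit of $(G_m)^n$. For $b\in B$, the coordinate ring of the reduced fiber over $b$ is therefore graded by $\Z^n$, with every nonzero homogeneous element a unit. Such a ring is a Laurent polynomial ring over a field, here in $n$ variables. Now use the spectral sequence of a morphism \cite[section 8]{Rost}:
$$E^1_{pq}=\bigoplus_{b\in B_{(p)}}A_q(B'_b)\Rightarrow A_{p+q}(B').$$
Over any field, $A_0(G_m)$ is a quotient of $A_0(A^1)=0$. By the same spectral sequence and induction, $A_q((G_m)^n)=0$ for $q<n$. Hence $A_q(B')=0$ for $q<n$, which proves the theorem for $M=\Z$.

For general $M$, apply Theorem \ref{presentation} to the torsors $Y\times U\to (Y\times U)/G$ that define equivariant Chow groups. With $w=\dim W$, we get an exact sequence of graded $R$-modules
$$CH^{*+w-1}_G(W\times Y)\to CH^*_G(\Omega\times Y)\to CH^*_G(Y,M)\to 0.$$
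The middle term satisfies the required bounds, by the case $M=\Z$. For the same reason, $CH^*_G(W\times Y)$ is generated in codimension at most $w+d+\sigma$. So the additional relations are generated in degrees at most $d+\sigma+1$.
\end{proof}

\begin{corollary}
\label{abelian}
Let $G$ be a finite abelian group, $k$ a field containing a primitive root of unity of order $e(G)$, and $G^*=\Hom(G,k^*)$. For every $\Z G$-module $M$,
$$CH^*(BG_k,M)\cong (M^G\otimes\Sym^*G^*)/(J),$$
where $(J)$ is the submodule generated by
$$J=\ker\big(M^G\otimes G^*\to H^2_{\et}(BG_k,M(1))\big).$$
For $k=\C$, $J$ is the kernel of the cup product $M^G\otimes H^2(G,\Z)\to H^2(G,M)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{bound} to characters that generate $G^*$, so that $\sigma=0$. Then $M^G\otimes R\to CH^*(BG,M)$ is onto, with kernel generated in degree 1. This map factors through $M^G\otimes\Sym^*G^*$. The kernel in degree 1 is $J$, because the cycle maps are injective in codimension 1 \cite[Theorem 10.1, Corollary 10.2]{T}. (We may invert the exponential characteristic to apply that result, since $CH^1(BG,M)$ is killed by $|G|$.)
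\end{proof}

\section{Injectivity of the cycle map}

From now on $k=\C$, and we omit Tate twists of torsion sheaves. Following Serre, a class in $H^j(G,M)$ is {\it negligible} if it pulls back to zero under every continuous homomorphism to $G$ from the absolute Galois group of a field containing $\C$. It is equivalent to ask that it vanish over $\C(V)^G$ for one faithful representation $V$ \cite[Proposition 2.1]{GM}.

\begin{theorem}
\label{injective}
For a finite group $G$, the following are equivalent.

(1) Every Sylow subgroup of $G$ embeds in $GL(2,\C)$.

(2) The cycle map $CH^i(BG,M)\to H^{2i}(G,M)$ is injective for all $i$ and all $\Z G$-modules $M$.

(3) The cycle map $CH^2(BG,M)\to H^4(G,M)$ is injective for all lattices $M$.

(4) Every class in $H^3(G,M)$ is negligible, for all finite $G$-modules $M$.
\end{theorem}

For these groups, the transfer theorem identifies $CH^*(BG,M)$ with the subgroup of $H^*(G,M)$ generated by the transfers of $M^H\otimes CH^*BH$. Besides cyclic and quaternion groups, this covers dihedral and semidihedral groups and abelian groups of rank 2. The cycle map fails to be injective for some lattice when $G=(\Z/p)^3$, or when $G$ is any nonabelian $p$-group with $p$ odd.

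\begin{proof}
Assume (1). To prove (2), we can assume that $i>0$ and $M$ is finitely generated. Restricting to Sylow subgroups, we can also assume that $G\subset GL(V)$ with $\dim V=2$.

We first reduce to finite $M$. Let $g=|G|$, and choose $a>0$ such that $L=aM$ is torsion-free. It suffices to show that $CH^i(BG,M)\to CH^i(BG,M/g^2L)$ is injective. Suppose that a cycle $z$, on an approximation to $BG$, is equal to $\partial t$ modulo $g^2L$. For each residue field $F$, the map $H^2(F,g^2L(1))\to H^2(F,gL(1))$ is isomorphic to multiplication by $g$ on $H^1(F,T_L)$, which is zero. So the reduction of $t$ modulo $gL$ lifts to an element $t'$ with coefficients in $M$. The cycle $z-\partial t'$ has coefficients in $gL$, and so it is $g$ times a cycle. Since $g$ kills $CH^i(BG,M)$, the class of $z$ is zero.

So let $M$ be finite. For a smooth scheme $X$, let $A^q(X;j)$ be the cohomology of Rost's complex at the term $\bigoplus_{x\in X^{(q)}}H^j(\C(x),M)$. These groups have equivariant versions, defined in the usual way. Call a smooth $G$-scheme $Y$ {\it small} if $A^q_G(Y;j)=0$ for all $q$ and all $j\geq 3$. We use three facts.

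(a) If $G$ acts freely on a quasi-projective $Y$ of dimension at most 2, then $Y$ is small. Indeed, the residue fields of $Y/G$ have cohomological dimension at most 2.

(b) If a smooth invariant closed subscheme of $Y$ and its complement are small, then so is $Y$, by localization.

(c) If $E\to Y$ is an equivariant vector bundle of rank $r>0$, and the complement of the zero section is small, then $Y$ is small. Indeed, localization and homotopy invariance show that $A^{q-r}_G(Y;j)$ maps onto $A^q_G(Y;j)$ for $j\geq 3$, and we use induction on $q$.

The locus in $V-0$ where $G$ does not act freely is a disjoint union of schemes $G\times_H(l-0)$, where $l$ is a line and $H$ is its stabilizer. Write $V=l\oplus l'$ as a representation of $H$. Then $H$ acts freely on $(l-0)\times(l'-0)$. By (a) and (c), $l-0$ is small for $H$, which means that $G\times_H(l-0)$ is small for $G$. By (a) and (b), $V-0$ is small. By (c), the point is small.

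Consider the coniveau spectral sequence for $H^*_{\et}(X,M)$, where $X$ is a close approximation to $BG$ \cite{BO}. Its first differential is the residue map, and so $E_2^{q,q+j}=A^q(X;j)$. The cycle map is the edge map $CH^i(X,M)=E_2^{i,i}\to E_{\infty}^{i,i}\subset H^{2i}(X,M)$. For $r\geq 2$, the differential into $E_r^{i,i}$ starts from a subquotient of $A^{i-r}(X;2r-1)$, which is zero. This proves (2), and hence (3).

Condition (1) also implies (4). For a subgroup $H$ of $GL(2,\C)$, the field $\C(V)^H$ has cohomological dimension 2. Moreover, $H^3(G,M)$ is generated by transfers from Sylow subgroups, and transfers preserve negligibility by the criterion above.

Now suppose that (1) fails. Conditions (3) and (4) pass to subgroups, by using induced modules. So we can assume that $G$ is a $p$-group that does not embed in $GL(2,\C)$, while all its proper subgroups do. Theorem \ref{three} below gives a lattice $N$ and a class in $H^3(G,N\otimes\Q/\Z)$ that is not negligible. It comes from a finite submodule, and so (4) fails.

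To disprove (3), let $Q$ be a fourth syzygy of $\Z$ in a resolution by finitely generated free $\Z G$-modules. Then $H^4(G,Q)\cong\Z/|G|$. It has a generator $\omega$ such that every class in $H^4(G,N)$, for any $N$, is the image of $\omega$ under some map $Q\to N$. Let $C\subset G$ have order $p$, and choose a map $Q\to\Z[G/C]$ taking $\omega$ to a generator of $H^4(C,\Z)\cong\Z/p$. Combining it with the inclusion of $Q$ in a free module, we get an exact sequence of lattices
$$0\to Q\to P\to M\to 0$$
with $P$ the sum of $\Z[G/C]$ and a free module. The map $H^4(G,P)\to H^4(G,M)$ is zero. Let $z$ be a cycle generating $CH^2(BG,P)=CH^2BC\cong\Z/p$. We will show that $z$ is nonzero in $CH^2(BG,M)$.

Work on $X=U/G$, where $U$ is a free open subset of a representation with complement of large codimension. The motivic cohomology groups $H^3(-,\Q(2))$ and $H^4(-,\Q(2))$ vanish for every field, and hence for $U$, by homotopy invariance and localization. By transfer, it follows that for every lattice $L$ there are natural isomorphisms
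$$H^4_{\et}(X,L(2))\cong H^3_{\et}(X,L\otimes\Q/\Z)\cong H^3(G,L\otimes\Q/\Z)\cong H^4(G,L).$$
The first isomorphism also holds at the generic point of $X$.

Suppose that $z$ becomes a boundary $\partial t$ with coefficients in $M$. Let $D\subset X$ be a divisor containing the supports of $z$ and $t$. The cycle class of $\partial t$ with supports in $D$ is zero \cite[proof of Theorem 6.1(1)]{T}. So the class of $z$ in $H^4_{D,\et}(X,P(2))$ lifts to $H^4_{D,\et}(X,Q(2))$. We obtain a class $\alpha\in H^4_{\et}(X,Q(2))\cong\Z/|G|$ that vanishes at the generic point and maps to the class of $z$ in $H^4_{\et}(X,P(2))\cong\Z/p$. The class of $z$ is nonzero, as one sees in $H^4(C,\F_p)$. Since $|G|$ is a power of $p$, $\alpha$ is a generator. Hence $\omega$ vanishes at the generic point. By the universal property of $\omega$, all of $H^3(G,N\otimes\Q/\Z)$ is negligible for every lattice $N$, a contradiction.
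\end{proof}

\section{Negligible cohomology in degree 3}

We finish by constructing the classes used in the last proof. For a lattice $N$, write $N_{\Q/\Z}=N\otimes\Q/\Z$.

\begin{theorem}
\label{three}
Let $G$ be a $p$-group that does not embed in $GL(2,\C)$, but whose proper subgroups all do. Then $H^3(G,N_{\Q/\Z})$ contains a class that is not negligible, for some lattice $N$.
\end{theorem}

\begin{proof}
By Schur's lemma, a finite subgroup of $GL(2,\C)$ with noncyclic center is abelian. We distinguish two cases.

\medskip
{\it Case 1: the center of $G$ contains a subgroup $E\cong(\Z/p)^2$.}
Let $a$ be a generator of $H^2(E,\Q/\Z)\cong\Z/p$. We claim that $\tr_E^Ga=0$. If $G$ is abelian, then $G\cong(\Z/p)^3$, and $a$ is the restriction of a class of order $p$; so the claim holds. Suppose that $G$ is not abelian. For each abelian subgroup $A$, we have $AE\neq G$, and the double coset formula gives
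$$\res^G_A\tr_E^Ga=[G:AE]\,\tr_{A\cap E}^A\res^E_{A\cap E}a=0.$$
So, in the central extension $G'$ of $G$ by $\Q/\Z$ defined by $\tr_E^Ga$, commuting elements of $G$ have commuting lifts. We conclude by an argument of Bogomolov \cite{Bogomolov}. A maximal subgroup $A$ of $G$ containing $E$ is abelian and normal, and so its inverse image $A'$ is abelian. For $g\in G'-A'$, the derived group of $G'$ consists of the commutators $[g,h]$ with $h\in A'$. It therefore meets $\Q/\Z$ trivially. Since $\Q/\Z$ is divisible, the extension splits, proving the claim.

Let $\Gb=G/E$, with augmentation ideal $I$. View $a$ as an element of $H^2(G,\Z[\Gb]_{\Q/\Z})$. By the claim, it lifts to $b\in H^2(G,I_{\Q/\Z})$. Choose an exact sequence of lattices $0\to N\to L\to I\to 0$ with $L$ free over $\Z\Gb$, and let $x=\delta b\in H^3(G,N_{\Q/\Z})$.

Let $F\supset\C$ be a field whose absolute Galois group $\Gamma$ maps onto $G$. The field $F((t_1))((t_2))$ has absolute Galois group $\Gamma\times\widehat{\Z}^2$. Map this group to $G$, sending $\widehat{\Z}^2$ onto the central subgroup $E$. For torsion $\Gb$-modules $D$, the iterated residue
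$$r\colon H^j(\Gamma\times\widehat{\Z}^2,D)\to H^{j-2}(\Gamma,D)$$
commutes with connecting maps up to sign. For $j=2$, it is restriction to $\widehat{\Z}^2$. Since $a$ is nonzero on $\widehat{\Z}^2$, $r(b)$ is a nonzero element of $H^0(\Gamma,I_{\Q/\Z})$. The group $H^0(\Gamma,L_{\Q/\Z})$ consists of norms for $\Gb$, and the norm element kills $I$. So $\delta$ is injective on $H^0(\Gamma,I_{\Q/\Z})$. Thus $r(x)=\pm\delta r(b)\neq 0$, and $x$ is not negligible.

\medskip
{\it Case 2: the center $Z$ of $G$ is cyclic, of order $m$.}
Then $G$ is nonabelian and has a faithful irreducible representation $V$. We first show that $p$ is odd. A 2-group with no normal subgroup $(\Z/2)^2$ is cyclic, dihedral, semidihedral or generalized quaternion \cite[Theorem 5.4.10]{Gorenstein}, and these groups embed in $GL(2,\C)$. If $G$ had a normal subgroup $(\Z/2)^2$, its centralizer would be abelian of index 2, forcing $\dim V\leq 2$. So $p$ is odd, and therefore every proper subgroup of $G$ is abelian. Two distinct maximal subgroups meet in a central subgroup. Hence $\Gb:=G/Z$ is isomorphic to $(\Z/p)^2$.

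Let $N$ be a $\Z\Gb$-lattice and $D=N_{\Q/\Z}$. For $x\in H^3(G,D)$, let $\rho(x)\in D^{\Gb}$ be the value of $x$ on the generator of $H_3(Z,\Z)\cong\Z/m$ given by the lens space $S^3/Z$. We claim that if $x$ is negligible, then
\begin{equation}
\label{norms}
\rho(x)\in\sum_{H\subsetneq\Gb}\tr_H^{\Gb}(D^H).
\end{equation}

Let $B$ be the open set of lines in $V\oplus V$ on which $\Gb$ acts freely, and let $U\subset (V\oplus V)-0$ be its inverse image. The complement of $B$ in projective space has codimension at least 2. So $O(B)^*=\C^*$, $\Pic B=\Z$, and $B$ contains a projective line $l$. The morphism $U/G\to B/\Gb$ is a $G_m$-torsor. Let $y\in H^2(B/\Gb,D)$ be the residue of $x$ along the zero section of the associated line bundle. Topologically, $y$ is obtained by integrating $x$ over the circle fibers. The circle bundle over $l$ is $S^3/Z$, and so the value of $y$ on $l$ is $\pm\rho(x)$.

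If $x$ is negligible, then $y$ vanishes at the generic point. By \cite[Lemma 8.2]{T}, $y$ then comes from $CH^1(B/\Gb,D)$. By the transfer theorem, $y$ is a sum of classes $\tr_H^{\Gb}(d\cdot c_1\cL)$ with $d\in D^H$ and $\cL\in\Pic(B/H)$. If $\cL$ pulls back to $O(n)$ on $B$, the value of such a class on $l$ is $n\tr_H^{\Gb}(d)$. Suppose that $H=\Gb$. Then $O(n)$ has a $\Gb$-linearization, which differs from the standard $G$-linearization by a character of $G$. So the $n$th power of the faithful character of $Z$ on $V$ extends to $G$. Since $Z\cap[G,G]\neq 1$, $p$ divides $n$. Then $nd$ is a transfer from a subgroup of index $p$. This proves \eqref{norms}.

We now construct a class that violates \eqref{norms}. Let $C$ be the $Z$-coinvariants of a resolution of $\Z$ by finitely generated free $\Z G$-modules. This is a complex of free $\Z\Gb$-modules with homology $H_*(Z,\Z)$. Let $N\subset N'\subset C_3$ be the boundaries and the cycles, so that $N'/N\cong\Z/m$. By Maschke's theorem, the inclusion $N'\to N\otimes\Q$ extends to a $\Gb$-linear map on $C_3$. The resulting map $C_3\to N_{\Q/\Z}$ is a cocycle. Its class $x\in H^3(G,N_{\Q/\Z})$ has $\rho(x)$ equal to a generator of $N'/N$. Let $v\in H^1(\Gb,N)$ be the image of $\rho(x)$ under the connecting map.

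Since $p$ is odd, we have \cite{Lewis}
$$H^*(\Gb,\Z)=\Z[y_1,y_2,\beta]/(py_1,py_2,p\beta,\beta^2),\qquad |y_1|=|y_2|=2,\quad |\beta|=3.$$
The nonzero class $\theta=y_1^py_2-y_1y_2^p$, of degree $2p+2$, restricts to zero on every proper subgroup. So it kills all transfers from proper subgroups. If \eqref{norms} held, we would have $\theta v=0$. We will show that $\theta v\neq 0$.

Let $C'$ be the complex $N\to C_3\to\cdots\to C_0$, the truncation of $C$ with no homology above degree 3. As the $C_i$ are free, the projection $C'\to N[4]$ is an isomorphism on $H^j(\Gb,-)$ for $j>0$. In the derived category of $\Z\Gb$-modules, morphisms $\Z[3]\to C'$ correspond to elements of $H_3(C')=N'/N$. Let $f$ correspond to $\rho(x)$. The composite $\Z[3]\to C'\to N[4]$ is $\pm v$. So it suffices to show that
$$f_*\colon H^{j+4}(\Gb,\Z)\to H^{j+1}(\Gb,C')$$
is injective for $j$ even and positive.

Let $\widetilde{G}=G\cdot S^1\subset GL(V)$, where $S^1$ acts by scalars. Let $A$ be the chain complex of $BS^1=E\widetilde{G}/S^1$, with its action of $\Gb=\widetilde{G}/S^1$. Write $A_{\leq t}$ for the truncation of $A$ with no homology above degree $t$. The equivariant circle bundle $BZ\to BS^1$ gives a Gysin triangle $A[1]\to C\to A\to A[2]$, in which the last map is multiplication by $\pm m$ from $H_{2t+2}A=\Z$ to $H_{2t}A=\Z$. Truncating, we get an exact triangle
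$$A_{\leq 2}[1]\to C'\to A_{\leq 4}\xrightarrow{e}A_{\leq 2}[2].$$
Up to a unit modulo $m$, $f$ is the composite $(H_2A)[3]\to A_{\leq 2}[1]\to C'$.

The $k$-invariants of $A$ linking $H_0$ to $H_2$ and $H_2$ to $H_4$ lie in $H^3(\Gb,\Z)=\F_p\beta$. Up to sign, they are the coefficients of $d_3(u)$ and $d_3(u^2)=2u\,d_3(u)$ in the spectral sequence of $BS^1\to B\widetilde{G}\to B\Gb$, where $u$ generates $H^2(BS^1,\Z)$. We have $d_3(u)\neq 0$, since otherwise the identity character of $S^1$ would extend to $\widetilde{G}$, contradicting $Z\cap[G,G]\neq 1$. As $p$ is odd, both $k$-invariants are nonzero multiples of $\beta$.

Thus, in the spectral sequence $H^s(\Gb,H_tA)\Rightarrow H^{s-t}(\Gb,A_{\leq 4})$, the differential $d_3$ is injective on the rows $t=0$ and $t=2$ for $s$ even and positive. So, for $j$ even and positive, $H^j(\Gb,A_{\leq 4})$ is the image of $H^{j+4}(\Gb,H_4A)$. On that group $e$ acts through multiplication by $m$, which is zero. Therefore
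$$H^{j+2}(\Gb,A_{\leq 2})\to H^{j+1}(\Gb,C')$$
is injective. Finally, the kernel of $H^{j+4}(\Gb,H_2A)\to H^{j+2}(\Gb,A_{\leq 2})$ is $\beta\cdot H^{j+1}(\Gb,\Z)$, which is zero because $\beta^2=0$. So $f_*$ is injective, and $x$ is not negligible.
\end{proof}

\end{document}
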